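\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\W{{\mathbf W}}
\def\n#1{{\left\|{#1}\right\|}}
\def\jp#1{{\left\langle{#1}\right\rangle}}
\def\sgn{\operatorname{sgn}}
\def\dv{\operatorname{div}}

\title{Critical smoothing estimates without curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Let $n\geq2$. A solution $u=e^{it\triangle}\varphi$ of the Schr\"odinger equation with $\varphi\in L^2(\R^n)$ gains half a derivative locally in space-time (Sj\"olin \cite{Sj}). Global forms of this effect are estimates of the type
\begin{equation}\label{GSP}
\n{\sigma(X,D)u}_{L^2(\R_t\times\R^n_x)}\leq C\n{\varphi}_{L^2(\R^n)}.
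\end{equation}
For $\sigma(X,D)=|x|^{\alpha-1}|D|^\alpha$ with $1-n/2<\alpha<1/2$, this is due to Kato and Yajima \cite{KY} and Sugimoto \cite{Su1}. It fails in the critical case $\alpha=1/2$ (Watanabe \cite{W}), although angular derivatives do reach the critical order (Morawetz \cite{Mo}, Sugimoto \cite{Su2}). Ruzhansky and Sugimoto \cite{RS1} explained this by a structure condition on $\sigma$, for elliptic operators with curved level sets. We show that their condition is always necessary, and we determine the equations for which it is sufficient. Neither curvature nor ellipticity is needed.

We consider the equation
\begin{equation}\label{eq}
\left\{
\begin{aligned}
(i\partial_t-a(D))\,u(t,x)&=0,\\
u(0,x)&=\varphi(x),
\end{aligned}
\right.
\end{equation}
where $a$ is \emph{any real-valued locally Lipschitz function on $\R^n\setminus0$}. We put $\nabla a=0$ where $a$ is not differentiable, and $\nu=\nabla a/|\nabla a|$ where $\nabla a\neq0$. Let $\A_a$ be the class of Borel symbols $\sigma(x,\xi)$ which are smooth and positively homogeneous of order $-1/2$ in $x\neq0$, and satisfy
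\[
|\partial_x^\alpha\sigma(x,\xi)|\leq C_\alpha|x|^{-1/2-|\alpha|}|\nabla a(\xi)|^{1/2}\quad\text{for all }\alpha.
\]
No regularity in $\xi$ is required. The classical orbits issuing from $x=0$ are $(t\nabla a(\xi),\xi)$, and the structure condition asks that $\sigma$ vanish on them:
\begin{equation}\label{str}
\sigma(\pm\nabla a(\xi),\xi)=0\quad\text{for almost every $\xi$ with $\nabla a(\xi)\neq0$}.
\end{equation}
With the notation $b\wedge c=(b_jc_k-b_kc_j)_{j<k}$, the basic examples are the components of
\[
\sigma_a(x,\xi)=|x|^{-3/2}|\nabla a(\xi)|^{1/2}\,x\wedge\nu(\xi).
\]

As in \cite{RS1}, we write $\sigma\sim|x|^\alpha|\xi|^\beta$ if $\sigma$ is smooth for $x,\xi\neq0$ and positively homogeneous of these orders. The main theorem of \cite{RS1} says that \eqref{str} implies \eqref{GSP} when $\sigma\sim|x|^{-1/2}|\xi|^{1/2}$ and $a=p^2$. Here $p>0$ is smooth and homogeneous of order $1$, and $\{p=1\}$ has non-vanishing Gaussian curvature. An extension to $a=p^m$ for positive integers $m$ is also stated there, and a heuristic argument is given for the necessity of \eqref{str}. Our first result is the following.

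\begin{thm}\label{main}
Let $a\in C^1(\R^n\setminus0)$ be real-valued and positively homogeneous of order $m\in\R$, with $\nabla a(\xi)\neq0$ for $\xi\neq0$. Suppose that
\begin{equation}\label{log}
|\nabla a(\xi)-\nabla a(\eta)|\leq C\Big(\log\frac1{|\xi-\eta|}\Big)^{-1/2}
\end{equation}
for $\xi,\eta\in S^{n-1}$ with $0<|\xi-\eta|\leq1/2$. Then a symbol $\sigma\in\A_a$, in particular any $\sigma\sim|x|^{-1/2}|\xi|^{(m-1)/2}$, satisfies \eqref{GSP} for the solutions to \eqref{eq} if and only if it satisfies \eqref{str}.

The modulus of continuity in \eqref{log} is optimal. Let $\varrho$ be any concave modulus of continuity with $\limsup_{r\to0}\varrho(r)^2\log(1/r)=\infty$. Then there is a positive $a\in C^1(\R^n\setminus0)$, homogeneous of order $2$, such that $\nabla a$ has modulus $C\varrho$ on $S^{n-1}$ and \eqref{GSP} fails for $\sigma_a$.
\end{thm}

The second result needs no further hypothesis on $a$. We set
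\[
\Sigma_\lambda=\{\xi\neq0;\ a(\xi)=\lambda,\ \nabla a(\xi)\neq0\}
\]
and denote by $\mu_\lambda$ the $(n-1)$-dimensional Hausdorff measure on $\Sigma_\lambda$. An oriented line is written $\ell=\eta+\R\omega$ with $\omega\in S^{n-1}$ and $\eta\in\omega^\perp$. We put $d\ell=\kappa^{-1}d\eta\,d\omega$, where $\kappa$ is the volume of the unit ball of $\R^{n-1}$.

\begin{thm}\label{general}
Let $a$ be real-valued and locally Lipschitz on $\R^n\setminus0$.

\noindent{\rm(i)} If $\sigma\in\A_a$ satisfies \eqref{GSP}, then it satisfies \eqref{str}.

\noindent{\rm(ii)} The converse holds for all $\sigma\in\A_a$ if and only if there is a constant $A$ such that, for almost every $\lambda$,
\begin{equation}\label{test}
\int\Big|\sum_{\xi\in\ell\cap\Sigma_\lambda\cap R}\sgn(\omega\cdot\nu(\xi))\,v\cdot\nu(\xi)\Big|^2d\ell
\leq A\int_R|v\cdot\nu|^2\,d\mu_\lambda
\end{equation}
for all $v\in\R^n$ and all cubes $R$ with $0\notin\overline R$.

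\noindent{\rm(iii)} This is the case if, for almost every $\lambda$, almost every line meets $\Sigma_\lambda$ in at most $N$ points. We then have
\begin{equation}\label{sharp}
\n{\sigma_a(X,D)u}_{L^2(\R_t\times\R^n_x)}\leq\sqrt{2N}\,\n{\varphi}_{L^2(\R^n)}.
\end{equation}
In particular, \eqref{sharp} holds for all real polynomials $a$ of degree $N\geq1$, and $\sqrt{2N}$ is the best constant for this class in every dimension.
\end{thm}

Thus \eqref{GSP} and \eqref{str} are equivalent for $a=\xi_1^4+\xi_2^4$, whose level curves have flat points, for the non-elliptic $\xi_1^2-\xi_2^2$, and for the non-dispersive $\xi_1\xi_2^2$. Part (iii) also applies, with $N=2$, to every convex function and to the powers of every norm. In Section 5 we replace the testing condition \eqref{test} by an explicit criterion when $a$ is homogeneous with Lipschitz level sets. We also remove curvature and ellipticity from the resolvent estimate of \cite{RS1}.

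The later critical estimates of Ruzhansky and Sugimoto, for resolvents \cite{RS2} and for traces \cite{RS4}, retain both assumptions. Non-critical estimates were known without them (Chihara \cite{Ch}, and \cite{RS3}). The normalization by $|\nabla a|^{1/2}$ comes from \cite{RS5}, where \eqref{GSP} is proved for real polynomials and $\sigma=\jp{x}^{-s}|\nabla a(\xi)|^{1/2}$, $s>1/2$. The model symbol $\sigma_a$ and the passage to level sets appear, for smooth elliptic $a$, in \cite{RS4}.

Our method is to reduce \eqref{GSP} to an inequality on $\Sigma_\lambda$ and to treat it as a square function estimate, by a $T(1)$ argument in the manner of Christ and Journ\'e \cite{CJ}. In dual form, the inequality says that divergence-free fields of class $\dot H^{1/2}$ have a normal trace in $L^2(\mu_\lambda)$. For $n=2$ this concerns the trace of $H^{3/2}$ in $H^1$ of a curve, which fails for some $C^1$ curves by an example of David (see Jerison and Kenig \cite{JK}). The second half of Theorem \ref{main} is a quantitative form of that phenomenon.

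The paper is organized as follows. Section 2 introduces the square function. Section 3 analyzes the structure condition and carries out the reduction to level sets. Section 4 contains the estimates on a single level set, which are the core of the argument. In Section 5 we complete the proofs, give the extensions, and discuss sharpness.

Throughout, $d=n-1$, $\jp{x}=(1+|x|^2)^{1/2}$, $\xi=(\xi',\xi_n)$, and $\hat\varphi(\xi)=\int e^{-ix\cdot\xi}\varphi\,dx$. Estimate \eqref{GSP} is understood for the dense class of $\varphi\in L^2$ with $\hat\varphi$ compactly supported in $\R^n\setminus0$. The letters $C$ and $c$ denote positive constants which may change from line to line.

\section{Square function}
Let $M$ be a compactly supported $\C^n$-valued measure on $\R^n$, with total variation $\n{M}$. We set $\check M(x)=\int e^{ix\cdot\xi}\,dM(\xi)$ and
\[
\E(M)=(2\pi)^{-d}\int_{\R^n}|x|^{-3}|x\wedge\check M(x)|^2\,dx\in[0,\infty].
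\]
This quantity is invariant under rigid motions. Fix a radial $\phi\geq0$ in $C_0^\infty(\{|\zeta|<1\})$ with integral $1$, put $\phi_s=s^{-n}\phi(\cdot/s)$, and define
\[
\Theta M(\zeta,s)=s\int(\nabla\phi_s)(\zeta-\xi)\wedge dM(\xi).
\]
Since $\int_0^\infty s^2|\hat\phi(sx)|^2ds=c|x|^{-3}$, Plancherel's theorem gives
\begin{equation}\label{square}
\E(M)=c\int_0^\infty\!\!\int|\Theta M|^2\,d\zeta\,ds.
\end{equation}
Since $\n{\nabla\phi_s}_{L^2}^2=Cs^{-n-2}$, we also have
\begin{equation}\label{tail}
\int_r^\infty\!\!\int|\Theta M|^2\,d\zeta\,ds\leq Cr^{-d}\n{M}^2.
\end{equation}

Let $\mu$ be a Radon measure on $\R^n\setminus0$ and $\nu$ a Borel field of real unit vectors. We shall study the inequality
\begin{equation}\label{key}
\E(g\nu\mu)\leq A\n{g}_{L^2(\mu)}^2,
\end{equation}
where $g\in L^2(\mu)$ always has compact support in $\R^n\setminus0$. Cubes are half-open with sides parallel to the axes, and $r(R)$ is the side length of $R$.

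\begin{lem}\label{mass}
Let $R$ be a cube with $0\notin\overline R$. If \eqref{key} holds for $g=1_R\nu_j$, $1\leq j\leq n$, then $\mu(R)\leq CA\,r(R)^d$.
\end{lem}
\begin{proof}
Take $k\neq j$ and $\chi\in C_0^\infty$ equal to $1$ near the closed unit cube. The field $\partial_k(\xi_k\chi)e_j-\partial_j(\xi_k\chi)e_k$ is divergence-free. Translating and dilating it, we obtain a divergence-free $\Phi\in C_0^\infty$ with $\Phi=e_j$ on $R$ and $\int|x||\hat\Phi|^2dx=Cr(R)^d$. Let $M=1_R\nu_j\nu\mu$. As $x\cdot\hat\Phi=0$, we have $|\hat\Phi\cdot\check M|\leq|x|^{-1}|\hat\Phi||x\wedge\check M|$. Hence
\[
\Big(\int_R\nu_j^2\,d\mu\Big)^2=\Big|\int\Phi\cdot dM\Big|^2\leq Cr(R)^d\,\E(M)\leq CA\,r(R)^d\int_R\nu_j^2\,d\mu.
\]
Cancel the last integral and sum over $j$.
\end{proof}

\begin{lem}\label{glue}
Let $Y_k=\{2^{k-1}\leq|\xi|\leq2^{k+2}\}$, $k\in\Z$. If \eqref{key} holds whenever $g$ vanishes outside some $Y_k$, then it holds for all $g$ with $CA$ in place of $A$.
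\end{lem}
\begin{proof}
Let $g_k$ be the restriction of $g$ to $\{2^k\leq|\xi|<2^{k+1}\}$, and $M_k=g_k\nu\mu$. This shell is covered by a bounded number of cubes contained in $Y_k$. Lemma \ref{mass} therefore gives $\n{M_k}^2\leq CA2^{kd}\n{g_k}^2$. If $j\leq k-2$ and $s<2^{k-2}$, then $\Theta M_j(\cdot,s)$ and $\Theta M_k(\cdot,s)$ have disjoint supports. By \eqref{tail},
\[
|(\Theta M_j,\Theta M_k)_{L^2(d\zeta ds)}|\leq C2^{-kd}\n{M_j}\n{M_k}\leq CA\,2^{-|j-k|d/2}\n{g_j}\n{g_k}.
\]
For $|j-k|\leq1$ the last bound follows from the hypothesis and \eqref{square}. Summation over $j$ and $k$ proves the lemma.
\end{proof}

We next discretize \eqref{square}. Let $\D_k(R)$ be the partition of a cube $R$ into cubes of side $2^{-k}r(R)$, and $\D(R)=\bigcup_{k\geq0}\D_k(R)$. For a cube $Q\subset\R^q$, where $q=n$ or $q=d$, let $Q^\circ$ be the closed concentric cube of side $2r(Q)/3$, and set
\[
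W_Q=Q^\circ\times(r(Q)/12,\,r(Q)/6].
\]
These sets have the following properties.
\begin{itemize}
\item[(W1)] If $(\zeta,s)\in W_Q$, the open ball with center $\zeta$ and radius $s$ lies in $Q$.
\item[(W2)] The sets $W_Q$, $Q\in\D(R)$, are disjoint.
\item[(W3)] For $r\in2^{\Z}$ there is a family $\mathcal R_r$ of cubes of side $r$, consisting of $2^q$ partitions of $\R^q$, such that the $W_Q$ with $Q\in\D(R)$, $R\in\mathcal R_r$, cover $\R^q\times(0,r/6]$.
\end{itemize}
The last one is the usual one-third trick. For each $\theta\in\{0,1/3\}^q$, the cubes $2^{-j}([0,1)^q+k+(-1)^j\theta)$, $k\in\Z^q$, form nested partitions as $j$ increases. For fixed $j$, the corresponding cubes $Q^\circ$ cover $\R^q$ as $k$ and $\theta$ vary.

\begin{lem}\label{orth}
Let $H$ be the space of scalar or vector valued $L^2$ functions for a finite measure on a cube $R$, and $H_0$ a finite-dimensional subspace. Let $E_Q$ be the orthogonal projection onto $1_QH_0$, and $E_k=\sum_{Q\in\D_k(R)}E_Q$. Suppose that bounded operators $T_Q$ from $H$ to Hilbert spaces satisfy
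\[
T_Q=T_Q1_Q,\qquad\n{T_Q(1-E_k)}\leq B\,2^{j-k}\qquad(Q\in\D_j(R),\ k\geq j).
\]
Then $\sum_{Q\in\D(R)}\n{T_Q(f-E_Qf)}^2\leq4B^2\n{f}^2$.
\end{lem}
\begin{proof}
The projections $E_k$ increase, so the differences $\Delta_k=E_{k+1}-E_k$ are mutually orthogonal projections. If $Q\in\D_j(R)$ and $k\geq j$, then $E_k$ commutes with $1_Q$. Hence
\[
\n{T_Q(f-E_Qf)}\leq\sum_{i\geq0}\n{T_Q\Delta_{j+i}f}\leq B\sum_{i\geq0}2^{-i}\n{1_Q\Delta_{j+i}f}.
\]
For each $i$, the squares of the last norms have sum at most $\n{f}^2$ over all $j$ and $Q$. Now apply Minkowski's inequality.
\end{proof}

Finally we quote the Carleson embedding theorem. The scalar case is classical, and the matrix case is due to Culiuc and Treil \cite[Theorem 1.1]{CT}.

\begin{thm}\label{Carl}
Let $Q$ and $P$ range over the atoms of a sequence of successively finer countable partitions of a measurable space. Let $\W$ be a finite measure with values in positive semidefinite matrices, and let $A_Q$ be positive semidefinite matrices. If
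$\sum_{Q\subset P}\W(Q)A_Q\W(Q)\leq B\,\W(P)$ for all $P$, then
\[
\sum_Q\Big|A_Q^{1/2}\int_Qd\W\,f\Big|^2\leq CB\int(d\W\,f,f),
\]
where $C$ depends only on the size of the matrices.
\end{thm}

\section{Geometry of the structure condition}
We begin with necessity. The proof uses the fact, familiar from scattering theory \cite{DG}, that $x/t$ is asymptotic to the group velocity.

\begin{prop}\label{nec}
If $\sigma\in\A_a$ satisfies \eqref{GSP}, then it satisfies \eqref{str}.
\end{prop}
\begin{proof}
Let $\hat\varphi=1_K$ with $K\subset\R^n\setminus0$ compact, and let $\chi\in C_0^\infty(\R^n\setminus0)$, $0\leq\chi\leq1$. By Fourier inversion in $x$,
\[
\tau(x,\xi):=\chi(x)\sigma(x,\xi)1_K(\xi)=\int e^{iy\cdot x}\tau_y(\xi)\,dy,
\]
where $\int\n{\tau_y}_{L^2}dy<\infty$. Set $v_t(x)=|t|^{1/2}\chi(x/|t|)\sigma(X,D)u(t,x)$. The homogeneity of $\sigma$ gives
\[
e^{ita(\xi)}\hat v_t(\xi)=\int e^{it(a(\xi)-a(\xi-y/|t|))}\tau_y(\xi-y/|t|)\,dy.
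\]
For fixed $y$, the integrand tends in $L^2(d\xi)$ to $e^{\pm iy\cdot\nabla a}\tau_y$ as $t\to\pm\infty$. Indeed, translations are continuous in $L^2$, and $a$ is differentiable almost everywhere. Dominated convergence in $y$ now yields
\[
\liminf_{t\to\pm\infty}|t|\,\n{\sigma(X,D)u(t)}_{L^2}^2\geq(2\pi)^{-n}\int|\tau(\pm\nabla a(\xi),\xi)|^2\,d\xi.
\]
Since $1/|t|$ is not integrable at infinity, the right side vanishes. As $K$ and $\chi$ are arbitrary, \eqref{str} follows.
\end{proof}

\begin{prop}\label{model}
If $\sigma_a$ satisfies \eqref{GSP}, then so does every $\sigma\in\A_a$ which satisfies \eqref{str}.
\end{prop}
\begin{proof}
Fix $\xi$ with $\nabla a(\xi)\neq0$ at which \eqref{str} holds. Put $\tau(x)=|\nabla a(\xi)|^{-1/2}\sigma(x,\xi)$ and $x^\perp=x-(x\cdot\nu)\nu$. Let $\chi\in C_0^\infty(\{|x|<1/4\})$ equal $1$ near $0$. For $1/2<|x|<2$ define
\[
b(x,\xi)=\chi(x^\perp)\int_0^1(\nabla\tau)(x-\theta x^\perp)\,d\theta+(1-\chi(x^\perp))\,\tau(x)\frac{x^\perp}{|x^\perp|^2}.
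\]
On the support of the first term, $|x-\theta x^\perp|\geq1/4$ and $\tau(x-x^\perp)=0$. Hence all $x$-derivatives of $b$ are bounded uniformly in $\xi$, and
\[
\tau(x)=b\cdot x^\perp=(b\wedge\nu)\cdot(x\wedge\nu).
\]
Multiply $b\wedge\nu$ by a cut-off supported in this shell and equal to $1$ on $S^{n-1}$, and expand it in a Fourier series on $[-\pi,\pi]^n$. By homogeneity in $x$, we obtain for almost every $\xi$
\begin{equation}\label{series}
\sigma(x,\xi)=\sum_{k\in\Z^n}e^{ik\cdot x/|x|}\,\sigma_a(x,\xi)\cdot\beta_k(\xi),\qquad\sum_k\n{\beta_k}_{L^\infty}<\infty.
\end{equation}
The proposition follows because $\beta_k(D)$ commutes with $e^{-ita(D)}$.
\end{proof}

We now pass to the level sets, using the coarea formula
$\int f|\nabla a|\,d\xi=\iint f\,d\mu_\lambda\,d\lambda$.
For almost every $\lambda$, the measure $\mu_\lambda$ is Radon on $\R^n\setminus0$, and $\Sigma_\lambda$ is countably $d$-rectifiable with normal $\nu$. Moreover, for almost every $\lambda$, the set $\{a=\lambda\}\setminus\Sigma_\lambda$ has $d$-dimensional measure zero. For these facts and the area formula, see \cite[Section 3.2]{F}. We consider only such $\lambda$.

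\begin{lem}\label{level}
Let $G\subset\R^n\setminus0$ be a Borel set. The following are equivalent:
\begin{itemize}
\item[(a)] $\n{\sigma_a(X,D)u}^2_{L^2(\R_t\times\R^n_x)}\leq A\n{\varphi}_{L^2}^2$ whenever $\hat\varphi$ vanishes outside $G$;
\item[(b)] for almost every $\lambda$, \eqref{key} holds with $\mu=\mu_\lambda$ whenever $g$ vanishes outside $G$.
\end{itemize}
\end{lem}
\begin{proof}
We may assume that $\hat\varphi=0$ where $\nabla a=0$, and write $\hat\varphi=|\nabla a|^{1/2}g$. Then
\[
\sigma_a(X,D)u(t,x)=(2\pi)^{-n}|x|^{-3/2}\int e^{-it\lambda}\,x\wedge(g\nu\mu_\lambda)^\vee(x)\,d\lambda.
\]
Plancherel's theorem gives
\[
(2\pi)^n\n{\sigma_a(X,D)u}^2=\int\E(g\nu\mu_\lambda)\,d\lambda,\qquad
(2\pi)^n\n{\varphi}^2=\int\n{g}^2_{L^2(\mu_\lambda)}d\lambda,
\]
so (b) implies (a). Conversely, take $g=1_I(a)1_Gf$ with $I$ an interval and $f\in C_0^\infty(\R^n\setminus0)$, and shrink $I$ to a point. Outside one null set of $\lambda$, we get \eqref{key} for $1_Gf$ with $f$ in a countable dense family. Convergence of $g$ in $L^2(\mu_\lambda)$, with supports in a fixed compact set, implies pointwise convergence of $(g\nu\mu_\lambda)^\vee$. Fatou's lemma then gives (b).
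\end{proof}

The next identity is the Plancherel formula for the ray transform of a vector field (the Reshetnyak formula, see \cite{Sh}), applied to $g\nu\mu_\lambda$. It is related to the quadratic Crofton formula used in \cite{BCHMS}. With Lemma \ref{level}, it averages the one-dimensional smoothing computation of Kenig, Ponce and Vega \cite{KPV} over all lines.

\begin{lem}\label{lines}
We have
\begin{align}
\E(g\nu\mu_\lambda)&=\int\Big|\sum_{\xi\in\ell\cap\Sigma_\lambda}\sgn(\omega\cdot\nu(\xi))\,g(\xi)\Big|^2d\ell,\label{ray}\\
2\n{g}^2_{L^2(\mu_\lambda)}&=\int\sum_{\xi\in\ell\cap\Sigma_\lambda}|g(\xi)|^2\,d\ell.\label{Crof}
\end{align}
\end{lem}
\begin{proof}
The area formula for the projection onto $\omega^\perp$ reads
\[
\int f\,|\omega\cdot\nu|\,d\mu_\lambda=\int_{\omega^\perp}\sum_{\xi\in\ell\cap\Sigma_\lambda}f(\xi)\,d\eta.
\]
Since $\int_{S^{n-1}}|\omega\cdot\nu|\,d\omega=2\kappa$, it gives \eqref{Crof}. Let $M=g\nu\mu_\lambda$, and let $S(\omega,\eta)$ be the sum in \eqref{ray}. The same formula shows that $\omega\cdot\check M(x)=\int_{\omega^\perp}e^{ix\cdot\eta}S\,d\eta$ for $x\in\omega^\perp$. By Plancherel's theorem and polar coordinates in $\omega^\perp$,
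\begin{align*}
(2\pi)^d\iint|S|^2d\eta\,d\omega
&=\int_{S^{n-1}}\int_{\omega^\perp}|\omega\cdot\check M(x)|^2\,dx\,d\omega\\
&=\int_{\R^n}\frac1{|x|}\int_{S^{n-1}\cap x^\perp}|\omega\cdot\check M(x)|^2\,d\omega\,dx.
\end{align*}
The last inner integral equals $\kappa|x|^{-2}|x\wedge\check M(x)|^2$, because $|S^{n-2}|=(n-1)\kappa$. This proves \eqref{ray}.
\end{proof}

\section{Estimates on a level set}
We first show that \eqref{key} need only be tested on one family of functions.

\begin{thm}\label{T1}
Let $\mu$ and $\nu$ be as in Section 2. Suppose that \eqref{key} holds for $g=1_R\,v\cdot\nu$, for all $v\in\R^n$ and all cubes $R$ with $0\notin\overline R$. Then it holds for all $g$ with $CA$ in place of $A$, where $C$ depends only on $n$.
\end{thm}
\begin{proof}
By Lemma \ref{glue} we may assume that $g$ vanishes outside a shell $Y_{k_0}$. Choose $r\in2^\Z$ comparable to $2^{k_0}$, so small that the cubes of side $r$ meeting $Y_{k_0}$ stay away from $0$. By Lemma \ref{mass} and \eqref{tail}, the scales $s>r/6$ contribute at most $CA\n{g}^2$ to \eqref{square}.

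Let $T_Qf$ be the restriction of $\Theta(f\nu\mu)$ to $W_Q$, as an element of $L^2(W_Q)$. By (W1) we have $T_Q=T_Q1_Q$. By (W3) it suffices to prove
\begin{equation}\label{goal}
\sum_{Q\in\D(R)}\n{T_Qg}^2\leq CA\int_R|g|^2d\mu
\end{equation}
for each $R\in\mathcal R_r$ meeting $Y_{k_0}$.

We apply Lemma \ref{orth} with $H=L^2(R,\mu)$ and $H_0=\{v\cdot\nu;\ v\in\C^n\}$. Let $Q\in\D_j(R)$, $k\geq j$, and $E_kf=0$. Then $\int_Pf\nu\,d\mu=0$ for all $P\in\D_k(R)$. Subtracting from the kernel of $\Theta$ its value at the center of each $P$, we get
\[
|T_Qf|\leq C2^{j-k}r(Q)^{-n}\int_Q|f|\,d\mu.
\]
Since $|W_Q|\leq r(Q)^{n+1}$ and $\mu(Q)\leq CA\,r(Q)^d$, this implies $\n{T_Qf}^2\leq CA4^{j-k}\n{f}^2$. By the lemma, \eqref{goal} holds with $T_Q(g-E_Qg)$ in place of $T_Qg$.

It remains to treat $T_QE_Qg$. Put $d\W=\nu\otimes\nu\,d\mu$, and let $\W(Q)^+$ be the Moore--Penrose inverse of $\W(Q)$. Then
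\[
E_Qg=1_Q\,v_Q\cdot\nu,\qquad v_Q=\W(Q)^+\int_Qg\nu\,d\mu=\W(Q)^+\int_Qd\W\,(g\nu).
\]
Define the real symmetric matrix $B_Q$ by $(B_Qv,v)=\n{T_Q(v\cdot\nu)}^2$, and set $A_Q=\W(Q)^+B_Q\W(Q)^+$. As $B_Q$ vanishes on the kernel of $\W(Q)$, we have $\W(Q)A_Q\W(Q)=B_Q$. For $P\in\D(R)$ and $v\in\R^n$, property (W2), formula \eqref{square} and the hypothesis give
\[
\sum_{Q\in\D(P)}(B_Qv,v)\leq C\,\E\big(1_P(v\cdot\nu)\nu\mu\big)\leq CA\,(\W(P)v,v).
\]
Theorem \ref{Carl} with $f=g\nu$ now yields
\[
\sum_{Q\in\D(R)}\n{T_QE_Qg}^2=\sum_{Q\in\D(R)}(B_Qv_Q,v_Q)\leq CA\int_R|g|^2d\mu.\qedhere
\]
\end{proof}

For a Lipschitz graph there is an explicit criterion. Let $h$ be a Lipschitz function on a bounded open set $U\subset\R^d$, with Lipschitz constant at most $L$. We extend it to $\R^d$ with the same constant. Write $f_Q$ for the Lebesgue mean of $f$ over $Q$, and set
\[
V(Q)=\int_Q|\nabla h-(\nabla h)_Q|^2\,dy.
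\]
Let $[h]_U\in[0,\infty]$ be the infimum of all $B$ such that
\begin{equation}\label{osc}
\sum_{Q\in\D(R)}\frac{V(Q)^2}{|Q|}\leq B\,V(R)\quad\text{for all cubes $R$ with $\overline R\subset U$}.
\end{equation}
Conditions of this form describe Carleson measures on trees; see Arcozzi, Rochberg and Sawyer \cite{ARS}.

\begin{thm}\label{graph}
Let $\mu$ and $\nu$ be the surface measure and the upward unit normal of the graph of $h$. Regard functions on the graph as functions on $\R^d$.

\noindent{\rm(i)} If \eqref{key} holds for all $g$ with compact support in $U$, then $[h]_U\leq C_L(A+1)$.

\noindent{\rm(ii)} If $K\subset U$ is compact, then \eqref{key} holds for all $g$ supported in $K$, with $A=C_{L,K,U}([h]_U+1)$.
\end{thm}
\begin{proof}
For a $\C^n$-valued function $F$ on $\R^d$, let $M_F$ be the image of $F\,dy$ under $y\mapsto(y,h(y))$. Then $g\nu\mu=M_{gZ}$ with $Z=(-\nabla h,1)$, and the norms of $L^2(\mu)$ and $L^2(dy)$ are comparable. For a cube $Q\subset\R^d$, let $T_QF$ be the restriction of $\Theta M_F$ to $\{(\zeta,s);\ (\zeta',s)\in W_Q\}$, measured in $L^2(d\zeta\,ds)$. It depends only on $1_QF$. It vanishes unless $|\zeta_n-h(\zeta')|\leq(1+L)s$, so its support has measure at most $Cr(Q)^{n+1}$.

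Fix a cube $R$, and let $Q\in\D_j(R)$, $k\geq j$. If $F$ has mean zero on each cube of $\D_k(R)$, then $|T_QF|\leq C2^{j-k}r(Q)^{-n}\int_Q|F|\,dy$, as before. Lemma \ref{orth}, with $H_0$ the constant vectors, gives
\begin{equation}\label{err1}
\sum_{Q\in\D(R)}\n{T_Q(F-F_Q)}^2\leq C\int_R|F|^2dy.
\end{equation}

The divergence theorem on $\{\xi_n<h(\xi')\}$ shows that $\int\nabla\psi\wedge\nu\,d\mu=0$ for all $\psi\in C_0^\infty(\R^n)$. Hence $T_QZ=0$. Applying \eqref{err1} to $F=Z$ on a cube $P$, we get $\sum_{Q\in\D(P)}\n{T_QZ_Q}^2\leq C|P|$. The scalar case of Theorem \ref{Carl} then gives
\begin{equation}\label{err2}
\sum_{Q\in\D(R)}|g_Q|^2\n{T_QZ_Q}^2\leq C\int_R|g|^2dy.
\end{equation}

We next claim that, for constant horizontal vectors,
\begin{equation}\label{horiz}
c|Q||b|^2\leq\n{T_Q(b,0)}^2\leq C|Q||b|^2\qquad(b\in\C^d).
\end{equation}
Indeed, $T_Q(b,0)=s\nabla_\zeta\rho\wedge(b,0)$ with $\rho(\zeta,s)=\int\phi_s(\zeta-(y,h(y)))\,dy$. The upper bound follows from $|s\nabla_\zeta\rho|\leq C/s$. For fixed $\zeta'$ and $s$, the function $\rho$ of $\zeta_n$ has integral $1$ and is supported in an interval of length $Cs$. Therefore $\int|\partial_n\rho|^2d\zeta_n\geq cs^{-3}$. Since $|\nabla_\zeta\rho\wedge(b,0)|\geq|\partial_n\rho||b|$, integration over $W_Q$ gives the lower bound.

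Now put $b_Q=(g\nabla h)_Q-g_Q(\nabla h)_Q$, so that
\[
T_Q(gZ)+T_Q(b_Q,0)=T_Q(gZ-(gZ)_Q)+g_QT_QZ_Q.
\]
By \eqref{err1}, \eqref{err2} and \eqref{horiz},
\begin{equation}\label{equiv}
\int_R|g|^2dy+\sum_{Q\in\D(R)}\n{T_Q(gZ)}^2\asymp\int_R|g|^2dy+\sum_{Q\in\D(R)}|Q||b_Q|^2,
\end{equation}
with constants depending only on $n$ and $L$.

To prove (i), let $\overline R\subset U$ and $g=1_R(\partial_jh-(\partial_jh)_R)$. By (W2) and \eqref{square}, the left side of \eqref{equiv} is at most $C(A+1)V(R)$. The $j$-th component of $|Q|b_Q$ is $\int_Q|\partial_jh-(\partial_jh)_Q|^2dy$. These $d$ numbers have sum $V(Q)$, so summation over $j$ gives \eqref{osc}.

To prove (ii), let $\overline R\subset U$. Let $\Delta_Pf=\sum_{P'\in\D_1(P)}(f_{P'}-f_P)1_{P'}$ be the martingale differences, and put $w_P=\n{\Delta_P\nabla h}_{L^2}^2$. By orthogonality,
\begin{equation}\label{mart}
V(Q)=\sum_{P\in\D(Q)}w_P,\qquad|Q||b_Q|\leq\sum_{P\in\D(Q)}w_P^{1/2}\n{\Delta_Pg}_{L^2}.
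\end{equation}
Regard $w$ as a measure on the countable set $\D(R)$. As the $k$-th partition of this set, take the sets $\D(Q)$ with $Q\in\D_k(R)$, together with the remaining single points. Assign the coefficient $1/|Q|$ to the atom $\D(Q)$, and $0$ to single points. The hypothesis of Theorem \ref{Carl} is then precisely \eqref{osc}. We apply the theorem to $f(P)=w_P^{-1/2}\n{\Delta_Pg}_{L^2}$, with $f(P)=0$ if $w_P=0$, and obtain
\[
\sum_{Q\in\D(R)}|Q||b_Q|^2\leq C[h]_U\int_R|g|^2dy.
\]
Choose $r\in2^\Z$ so that the cubes of side $r$ meeting $K$ have closure in $U$. The last estimate, \eqref{equiv} and (W3) control the scales $s\leq r/6$ in \eqref{square}. Estimate \eqref{tail} controls the others.
\end{proof}

\begin{lem}\label{Hardy}
Suppose that $V(Q)\leq B|Q|/(k+1)$ for all $k\geq0$ and $Q\in\D_k(R)$. Then $\sum_{Q\in\D(R)}V(Q)^2/|Q|\leq CB\,V(R)$.
\end{lem}
\begin{proof}
For $i\geq0$, let $\mathcal G_i$ be the union of the $2^i$ generations $\D_k(R)$ with $2^i\leq k+1<2^{i+1}$. With $w_P$ as in \eqref{mart}, set $V_i(Q)=\sum_{P\in\mathcal G_i\cap\D(Q)}w_P$. Summing the hypothesis over the maximal cubes of $\mathcal G_i\cap\D(Q)$, we find $V_i(Q)\leq B2^{-i}|Q|$. If $Q\in\mathcal G_j$, then $V(Q)=\sum_{i\geq j}V_i(Q)$, and Schwarz's inequality gives
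\[
\frac{V(Q)^2}{|Q|}\leq C\sum_{i\geq j}2^{(i-j)/2}\frac{V_i(Q)^2}{|Q|}\leq CB\sum_{i\geq j}2^{-(i+j)/2}V_i(Q).
\]
Since $\sum_{Q\in\mathcal G_j}V_i(Q)\leq2^jV_i(R)$, the sum over all $Q$ is at most
\[
CB\sum_i\sum_{j\leq i}2^{(j-i)/2}V_i(R)\leq CB\,V(R).\qedhere
\]
\end{proof}

\section{Concluding remarks}
We first complete the proof of the general result.

\begin{proof}[Proof of Theorem \ref{general}]
Part (i) is Proposition \ref{nec}. By Proposition \ref{model} and Lemma \ref{level}, the converse holds for all $\sigma\in\A_a$ exactly when almost every $\mu_\lambda$ satisfies \eqref{key} with a common constant. By \eqref{ray}, condition \eqref{test} is \eqref{key} for $g=1_R\,v\cdot\nu$. Thus (ii) follows from Theorem \ref{T1}.

Under the assumption of (iii), Lemma \ref{lines} and Schwarz's inequality give \eqref{key} with $A=2N$, hence \eqref{sharp}. On any line, a polynomial of degree $N$ takes at most one value more than $N$ times. So the assumption holds by Fubini's theorem. The same argument, with $N=2$, applies to convex functions and to powers of norms.

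To see that the constant is sharp, let $a$ be a polynomial in $\xi_n$ of degree $N$ with $N$ simple real zeros. For small $|\lambda|$, the set $\Sigma_\lambda$ consists of $N$ hyperplanes $\xi_n=t_j$. Take $0\neq f\in C_0^\infty(\R^d\setminus0)$ and $g=\nu_n\,\varepsilon^{d/2}f(\varepsilon\xi')$, so that $\n{g}^2=N\n{f}^2$. After the substitution $x\mapsto\varepsilon x$,
\[
\E(g\nu\mu_\lambda)=(2\pi)^{-d}\int\frac{|x'|^2}{|x|^3}\Big|\sum_{j=1}^Ne^{i\varepsilon x_nt_j}\Big|^2|\hat f(-x')|^2\,dx.
\]
Since $\int|x'|^2|x|^{-3}dx_n=2$, this tends to $2N^2\n{f}^2=2N\n{g}^2$ as $\varepsilon\to0$. By Lemma \ref{level}, the constant in \eqref{sharp} cannot be lowered.
\end{proof}

Next suppose that every $\xi_0\neq0$ has a neighborhood on which
\begin{equation}\label{disp}
e\cdot\nabla a\geq c>0\quad\text{almost everywhere, for some unit vector $e$.}
\end{equation}
Rotate so that $e=e_n$. By monotonicity in $\xi_n$, there are a small open ball $U\subset\R^d$ and open intervals $J$, $I$, with $\xi_0\in U\times J$ and $a(\xi_0)\in I$, which have the following property. For $\lambda\in I$, the set $\{a=\lambda\}\cap(U\times J)$ is the graph of a function $h_\lambda$ on $U$, and the $h_\lambda$ are uniformly Lipschitz. We fix such a chart at each $\xi_0\in S^{n-1}$.

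\begin{thm}\label{Lip}
Let $a$ be locally Lipschitz on $\R^n\setminus0$ and positively homogeneous of order $m\in\R$, and assume \eqref{disp}. Then \eqref{str} implies \eqref{GSP} for all $\sigma\in\A_a$ if and only if
$\operatorname*{ess\,sup}_{\lambda\in I}\,[h_\lambda]_U<\infty$ in each chart.
\end{thm}
\begin{proof}
By Proposition \ref{model} we need only consider $\sigma_a$. The condition is necessary by Lemma \ref{level} and Theorem \ref{graph} (i).

Conversely, let $K\subset U$ be a compact neighborhood of $\xi_0'$. Theorem \ref{graph} (ii) and Lemma \ref{level} give \eqref{GSP} when $\hat\varphi$ vanishes outside $(K\times J)\cap a^{-1}(I)$, which is a neighborhood of $\xi_0$. The estimate is invariant under the scaling $u(t,x)\mapsto u(r^mt,rx)$. By scaling and compactness it holds for $\hat\varphi$ supported in $Y_0$. By scaling again, it holds in every $Y_k$ with the same constant. Lemmas \ref{level} and \ref{glue} now give \eqref{key} for almost every $\mu_\lambda$ with a common constant, and hence \eqref{GSP}.
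\end{proof}

For example, let $a=p^m$ with $m\neq0$, where $p>0$ is Lipschitz and homogeneous of order $1$. Then \eqref{disp} follows from Euler's identity. All level sets are dilates of $\{p=1\}$, and \eqref{key} is invariant under dilation of the surface. So \eqref{str} is sufficient if and only if $\{p=1\}$ is locally a Lipschitz graph satisfying \eqref{osc}. This is the exact replacement for the smoothness and curvature assumptions of \cite{RS1}.

\begin{proof}[Proof of the first part of Theorem \ref{main}]
Condition \eqref{disp} is clear, and we may take $U$ of diameter at most $1/2$. We have $\nabla h_\lambda(y)=-(\nabla_{\xi'}a/\partial_na)(y,h_\lambda(y))$. By homogeneity and \eqref{log},
\[
|\nabla h_\lambda(y)-\nabla h_\lambda(z)|^2\leq C/\log(1/|y-z|)\qquad(y,z\in U),
\]
uniformly in $\lambda$. If $R\subset U$, the cubes of $\D_k(R)$ have diameter at most $2^{-k-1}$. Thus Lemma \ref{Hardy} applies and gives $[h_\lambda]_U\leq C$. Now use Theorem \ref{Lip} and Proposition \ref{nec}.
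\end{proof}

For smooth symbols we can also prove the uniform resolvent estimate, which extends \cite[Corollary 4.2]{RS1}. We do not claim it in the generality of Theorem \ref{general}.

\begin{thm}\label{res}
Let $a\in C^\infty(\R^n\setminus0)$ be real-valued and positively homogeneous of order $m>0$, with $\nabla a\neq0$. Let $\sigma\sim|x|^{-1/2}|\xi|^{(m-1)/2}$ satisfy \eqref{str}. Then, for $v,w\in C_0^\infty(\R^n\setminus0)$,
\[
\sup_{z\in\C\setminus\R}\big|\big(\sigma(X,D)(a(D)-z)^{-1}\sigma(X,D)^*v,w\big)\big|\leq C\n{v}_{L^2}\n{w}_{L^2}.
\]
\end{thm}
\begin{proof}
The $\beta_k$ in \eqref{series} are now smooth and homogeneous of order $0$, and their $C^2(S^{n-1})$ norms are summable. Hence the Fourier transform of $\sigma(X,D)^*v$ is a sum of terms $\beta\,|\nabla a|^{-1/2}\,\Phi\cdot\nabla a$. Here $\beta$ is a component of $\overline{\beta_k}$, and $\Phi$ is the Fourier transform of
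$|x|^{-3/2}e^{-ik\cdot x/|x|}v(x)(x_je_l-x_le_j)$.
Thus $\Phi$ is a divergence-free Schwartz field with $\n{\Phi}_{\dot H^{1/2}}\leq C\n{v}_{L^2}$. It suffices to show, for two such fields and for $\beta$ smooth and homogeneous of order $0$, that
\begin{equation}\label{bil}
\Big|\int\beta\,\frac{(\Phi\cdot\nabla a)\overline{(\Psi\cdot\nabla a)}}{|\nabla a|\,(a-z)}\,d\xi\Big|
\leq C\n{\beta}_{C^2(S^{n-1})}\n{\Phi}_{\dot H^{1/2}}\n{\Psi}_{\dot H^{1/2}}.
\end{equation}

Consider a small closed ball in the interior of $Y_0$. After a rotation, $\partial_na>0$ there, and $\psi(\xi)=(\xi',a(\xi))$ is a diffeomorphism with Jacobian $\partial_na$. For smooth $\chi$ supported in the ball, let $F=(\psi'\,\chi\Phi/\partial_na)\circ\psi^{-1}$ be the Piola transform of $\chi\Phi$. It satisfies
\[
F_n\circ\psi=\chi\,\Phi\cdot\nabla a/\partial_na,\qquad(\dv F)\circ\psi=\nabla\chi\cdot\Phi/\partial_na.
\]
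Hence $\n{F}_{H^{1/2}}+\n{\dv F}_{H^{1/2}}\leq C\n{\chi}_{C^2}\n{\Phi}_{H^{1/2}(Y_0)}$. Put $\Lambda=|\hat F|+|\widehat{\dv F}|$. Since $|x\cdot\hat F|=|\widehat{\dv F}|$, we have $\jp{x}|\hat F_n|\leq C\jp{x'}\Lambda$. As $\int\jp{x'}^2\jp{x}^{-3}dx_n=2$, Schwarz's inequality gives
\begin{equation}\label{mixed}
\int\Big(\int|\hat F_n|\,dx_n\Big)^2dx'\leq C\int\jp{x}\Lambda^2dx\leq C\n{\chi}^2_{C^2}\n{\Phi}^2_{H^{1/2}(Y_0)}.
\end{equation}

Insert into the integral in \eqref{bil} a cut-off $\chi_0$ supported inside the ball. Construct $F$ from $\Phi$ with $\chi=\chi_0\beta\,\partial_na/|\nabla a|$. Construct $G$ in the same way from $\Psi$, with a cut-off equal to $1$ on the support of $\chi_0$. The integral becomes $\int F_n\overline{G_n}(\eta_n-z)^{-1}d\eta$. The one-dimensional Fourier transform of $(\eta_n-z)^{-1}$ is bounded by $2\pi$. By Plancherel's theorem and \eqref{mixed}, this integral is therefore at most
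\[
C\n{\beta}_{C^2(S^{n-1})}\n{\Phi}_{H^{1/2}(Y_0)}\n{\Psi}_{H^{1/2}(Y_0)}
\]
in absolute value.

Take a partition of unity on $\R^n\setminus0$ consisting of the dyadic dilates of finitely many such cut-offs. By scaling and Schwarz's inequality, \eqref{bil} follows from
\begin{align*}
\sum_{k\in\Z}2^{kd}\n{\Phi(2^k\cdot)}^2_{H^{1/2}(Y_0)}
&\leq C\int\frac{|\Phi|^2}{|\xi|}\,d\xi+C\iint\frac{|\Phi(\xi)-\Phi(\eta)|^2}{|\xi-\eta|^{n+1}}\,d\xi\,d\eta\\
&\leq C\n{\Phi}_{\dot H^{1/2}}^2.
\end{align*}
The last step uses Hardy's inequality \cite{SW}, which is valid since $n\geq2$.
\end{proof}

We end with the sharpness of the assumptions in Theorem \ref{main}.

\begin{proof}[Proof of the second part of Theorem \ref{main}]
Since $\varrho$ is non-decreasing, $\limsup_kk\varrho(4^{-k})^2=\infty$. We can therefore choose positive integers $k_1<k_2<\cdots$ inductively so that $\varepsilon_j=(j/k_j)^{1/2}$ satisfies
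\[
\varepsilon_j\leq2^{-j}\varrho(4^{-k_j}),\qquad
\varepsilon_{j+1}\leq\frac{\varepsilon_j}{100},\qquad
2\pi\,2^{-k_j}\sum_{i<j}\varepsilon_i4^{k_i}\leq\frac{\varepsilon_j}{20}.
\]
Let $h$ be the function of $y_1$ with $h(0)=0$ and
$\partial_1h=\sum_j\varepsilon_j\cos(2\pi4^{k_j}y_1)$.
Over a distance $r$, the $j$-th term changes by at most $2\pi\varepsilon_j\min(1,4^{k_j}r)\leq2\pi2^{-j}\varrho(r)$, by concavity. So $\nabla h$ has modulus $2\pi\varrho$.

On $R_j=[0,2^{-k_j})^d$, the sum of the terms other than the $j$-th differs from a constant by at most $\varepsilon_j/10$. If $Q\in\D_k(R_j)$ with $0\leq k\leq k_j$, the side of $Q$ is a multiple of the period of the $j$-th term. Hence $\varepsilon_j^2|Q|/4\leq V(Q)\leq\varepsilon_j^2|Q|$ for these cubes, and
\[
\sum_{Q\in\D(R_j)}\frac{V(Q)^2}{|Q|}\geq\frac{k_j\varepsilon_j^4}{16}|R_j|\geq\frac j{16}V(R_j).
\]
Thus $[h]_U=\infty$ for every ball $U$ centered at $0$.

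Take a smooth hypersurface which bounds a compact convex neighborhood of the origin and contains the disc $\{(y,1);\ |y|\leq1\}$. Replace the disc by the graph of $1+\delta\chi h$, where $\chi\in C_0^\infty(\{|y|<1\})$ equals $1$ on a small ball $U$ centered at $0$. For small $\delta>0$, the new surface is $C^1$-close to the old one. It is therefore of the form $\{p=1\}$, with $p\in C^1(\R^n\setminus0)$ positive and homogeneous of order $1$. On it we have $\nabla p=\nu/(\nu\cdot\xi)$, so the gradient of $a=p^2$ has modulus $C\varrho$ on $S^{n-1}$.

If $\sigma_a$ satisfied \eqref{GSP}, then Lemma \ref{level} and a dilation would give \eqref{key} on $\{p=1\}$. This contradicts Theorem \ref{graph} (i), because $[1+\delta h]_U=\delta^2[h]_U=\infty$.
\end{proof}

The assumption $\nabla a\neq0$ cannot be dropped from Theorem \ref{main} either, even for smooth $a$. Let $a$ be smooth on $\R^n\setminus0$, homogeneous of order $2$, and equal to $\xi_n^2f(\xi_1/\xi_n)$ near $e_n$, where $f(s)=e^{-1/s^2}\sin(1/s)$. Let $R$ be a small cube centered at $e_n$. Given $k$, every line through $R$ parallel to $e_1$ meets $\{a=\lambda\}\cap R$ at least $k$ times once $|\lambda|$ is small. So $\mu_\lambda(R)$ is not essentially bounded in $\lambda$, and \eqref{GSP} fails for $\sigma_a$ by Lemmas \ref{level} and \ref{mass}.

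\end{document}
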